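# Exact Conductivity and Spin-Flip Magneto-Resistance of Dephased Quasi-1D Conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the model of a disordered chain with continuously distributed dephasing probes. For every potential, its nonlocal transport equation reduces to a sum of resistances in series. For weak disorder, the conductivity is a rational function of the ratio of the elastic and dephasing times, valid from the Drude regime to strong localization. It has a single maximum and vanishes as the square of the dephasing rate. With magnetic moments supplying part of that rate, we obtain the magneto-resistance for all $H/T$ and show that it is positive everywhere on the insulating side of the maximum. In the localized limit it becomes an elementary function, independent of the disorder and of how collisions redistribute spin and energy.

---

Electrons on a disordered chain carry a dc current only if something destroys their phase coherence. A field that polarizes magnetic moments removes one source of dephasing and should therefore raise the resistance. Martin and Phillips [1] proposed this mechanism for the $(H/T)^2$ magneto-resistance of $TTT_2I_{3-\delta}$ and related materials. They joined the Drude formula to an assumed low-temperature law $\sigma\propto L_\phi e^{-L_\phi/\xi}$, with $L_\phi$ the dephasing length and $\xi$ the localization length. This gave a conductivity maximum where the dephasing time $\tau_\phi$ meets the elastic time $\tau_{\rm el}$. It also gave $\Delta\sigma/\sigma=-(\tau_s/\tau_{\rm el})^{1/2}(\mu_BH/3k_BT)^2$ when the spin-flip time $\tau_s$ controls the dephasing. Both conclusions depend on the function $\sigma(\tau_\phi)$, which was not derived.

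That function depends on the energy exchanged in a collision. For transfers much larger than $\hbar/\tau_{\rm el}$, Gogolin, Mel'nikov and Rashba [2] found $\sigma\propto1/\tau_\phi$ in the localized regime. Related crossovers have been studied with a broadened Kubo formula [3], with Markovian noise [4], and recently with continuous monitoring [5].

Spin flips at low temperature transfer much less energy. The standard current-conserving model for such dephasing consists of Büttiker probes [6] distributed along the chain. It was introduced by D'Amato and Pastawski [7] and has been applied to conducting polymers [8]. It has been solved for ordered chains [7,9]. Disordered chains have been treated numerically or approximately [7,10], or replaced by sequences of independent coherent segments [11]. A conductance quadratic in the dephasing rate has been seen numerically in quasi-periodic chains [12]. The effect of spin polarization on dephasing is known at all fields from the work of Vavilov and Glazman [13], who used it for interference corrections in metals. We know of no exact solution of the probe model with extended disorder.

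In this paper we give that solution. For weak disorder, $N$ uncoupled chains per unit area have the conductivity

$$
\sigma=\frac{e^2}{\pi\hbar}N\ell\,F(b),\qquad
F(b)=\frac{4b^2}{(1+b)(3+3b+2b^2)},\qquad b=\frac{\tau_{\rm el}}{\tau_\phi},
\tag{1}
$$

where $\ell=v_F\tau_{\rm el}$ is the backscattering length. We first solve the transport equation for a given sample and average over disorder to obtain Eq. (1). We then include spin flips. Finally, we show that the magneto-resistance in the localized limit is the same for any localizing potential and for a broad class of collisions. As in Ref. [1], the dephasing rate is an input to the theory.

We set $\hbar=2m=1$ and measure conductance per spin in units of $e^2/2\pi\hbar$. Let $\mathcal H=-d^2/dx^2+V(x)$, $\Gamma=1/\tau_\phi$, $z=E+i\Gamma/2$ and $G=(z-\mathcal H)^{-1}$. The probes at $x$ and $y$ are linked by the conductance density $g(x,y)=\Gamma^2|G(x,y)|^2$. Their voltage $u(x)$ is held at 1 for $x<0$ and at 0 for $x>L$, so these two regions form the contacts. Inside the sample no probe draws current:

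$$
\int g(x,y)\,[u(x)-u(y)]\,dy=0,\qquad 0<x<L .
\tag{2}
$$

The current $J$ is then the conductance. Equivalently, $J$ is the minimum, at these contact voltages, of the dissipation

$$
D_z(u)=\tfrac12\iint g(x,y)\,[u(x)-u(y)]^2\,dx\,dy .
\tag{3}
$$

Equation (2) is solvable because its kernel factorizes. Let $\psi_\pm$ be the solutions of $\mathcal H\psi=z\psi$ that decay at $\pm\infty$, normalized by $\psi_-\psi_+'-\psi_-'\psi_+=1$. For $x<y$ we have $G(x,y)=\psi_-(x)\psi_+(y)$, so $g(x,y)=-A'(x)B'(y)$ with

$$
A(x)=\int_{-\infty}^x\Gamma|\psi_-|^2dy,\qquad B(x)=\int_x^\infty\Gamma|\psi_+|^2dy .
$$

Define $p=A'/A$, $q=-B'/B$ and $\mathcal T=AB$, and introduce the mean voltages on the two sides of $x$,

$$
u_<(x)=\frac1A\int_{-\infty}^xA'u\,dy,\qquad u_>(x)=-\frac1B\int_x^\infty B'u\,dy .
$$

The total current across $x$ is $J=\mathcal T\,(u_<-u_>)$, and Eq. (2) becomes $q(u-u_<)+p(u-u_>)=0$. Differentiating $u_<$ and using these two relations gives

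$$
u_<'=p\,(u-u_<)=-J\rho(x),\qquad \rho=\frac{p^2}{(p+q)\,\mathcal T}.
$$

Since $u_<(0)=1$ and $u_>(L)=0$, it follows that

$$
\frac1J=\frac1{\mathcal T(L)}+\int_0^L\rho(x)\,dx .
\tag{4}
$$

The local resistivity $\rho$ depends only on the logarithmic derivatives $m_\pm=\pm\psi_\pm'/\psi_\pm$. Indeed, the Schrödinger equation gives $({\rm Im}\,\psi^*\psi')'=-\Gamma|\psi|^2/2$, whence $A=2|\psi_-|^2\,{\rm Im}\,m_-$ and $B=2|\psi_+|^2\,{\rm Im}\,m_+$. The normalization reads $\psi_+\psi_-(m_++m_-)=1$. Therefore

$$
\rho(x)=\frac{\Gamma\,|m_++m_-|^2}{8\,({\rm Im}\,m_-)^2\,{\rm Im}(m_++m_-)} .
\tag{5}
$$

Equations (4) and (5) hold for every sample, at any disorder strength. They remain valid for a position-dependent rate, with $g=\Gamma(x)\Gamma(y)|G|^2$. For a stationary ergodic potential, the conductivity $\lim_{L\to\infty}LJ$ is $1/\langle\rho\rangle$, where brackets denote the disorder average.

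We now take white noise, $\langle V(x)V(y)\rangle=(v_F^2/\ell)\,\delta(x-y)$, with $E=k^2$ and $v_F=2k$. The weak-disorder limit is $k\ell\to\infty$ at fixed $b=\Gamma\ell/v_F$. The variables $m_\pm=k(X_\pm+iY_\pm)$ depend on the potential on opposite sides of $x$, so they are independent and identically distributed. Their limiting distribution is equivalent to the known reflection statistics of an absorbing wire [14], which has also been used for the local density of states [15]. We derive it here to fix the constants and to control the average of the unbounded function (5).

Introduce coordinates $C\ge1$ and $\theta$ by

$$
C=\frac{1+X^2+Y^2}{2Y},\qquad \frac1Y=C+\sqrt{C^2-1}\cos\theta,\qquad \frac XY=\sqrt{C^2-1}\sin\theta .
$$

With length measured in units of $\ell$, the Riccati equation $m_-'=m_-^2+z-V$ describes a diffusion with generator

$$
\mathcal L=2k\ell\,\partial_\theta+2\,\partial_X^2+b\,\partial_Y .
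$$

Here $\partial_XC=X/Y$ and $\partial_YC=1-C/Y$.

All stationary moments of $C$ stay bounded as $k\ell\to\infty$. To see this, take $W=C^n+(c_1/2k\ell)\,C^{n-1}X/Y$ with $0<c_1\le k\ell$. Using $|X|/Y\le C$ and $1/Y\le2C$, we find

$$
\mathcal LW\le C^n\left[c_0-c_1+\frac1Y\left(\frac{c_1}{C}-\frac{nb}2\right)\right],
$$

where $c_0$ depends only on $n$ and $b$. The choice $c_1=c_0+1$ gives $\mathcal LW\le{\rm const}-C^n$, and hence $\langle C^n\rangle\le{\rm const}$. Since $\ell\rho$ is bounded by a polynomial in $C_\pm$, we may average it over the limiting distribution.

The first term of $\mathcal L$ forces that distribution to be uniform in $\theta$. On functions of $C$, the angular average of the other two terms is

$$
(C^2-1)\,\partial_C^2+[\,2C-b(C^2-1)\,]\,\partial_C=e^{bC}\partial_C\,(C^2-1)e^{-bC}\,\partial_C .
$$

Its stationary density is $be^{-b(C-1)}$. Since $dC\,d\theta=dX\,dY/Y^2$, the distribution of $X$ and $Y$ is

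$$
\frac{b}{2\pi Y^2}\exp\left[-b\,\frac{X^2+(Y-1)^2}{2Y}\right]dX\,dY .
\tag{6}
$$

At fixed $Y$, the variable $X$ is Gaussian with zero mean and variance $Y/b$. Averaging over $X_\pm$ replaces $(X_++X_-)^2$ by $(Y_++Y_-)/b$. This cancels the last factor in the denominator of Eq. (5) and leaves

$$
\ell\langle\rho\rangle=\frac b4\left\langle\frac{1/b+Y_++Y_-}{Y_-^2}\right\rangle .
$$

The angular averages of $Y$, $Y^{-1}$ and $Y^{-2}$ are $1$, $C$ and $(3C^2-1)/2$. Thus $\langle Y\rangle=1$, $\langle Y^{-1}\rangle=1+1/b$ and $\langle Y^{-2}\rangle=1+3/b+3/b^2$. We obtain

$$
\ell\langle\rho\rangle=\frac1{F(b)}=\frac b2+\frac54+\frac3{2b}+\frac3{4b^2},
\tag{7}
$$

which is Eq. (1).

The first term of Eq. (7) is the Drude resistivity of the clean chain. Matthiessen's rule would give 1 for the second term, so interference already modifies it. The last term dominates in the insulator, where $\sigma\propto\tau_\phi^{-2}$.

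The right side of Eq. (7) is strictly convex and diverges at both ends. The conductivity therefore has exactly one maximum, at

$$
b_M^3=3b_M+3,\qquad b_M\simeq2.104,\qquad F(b_M)\simeq0.314 .
\tag{8}
$$

We will also need the logarithmic slope

$$
\kappa=\frac{bF'}{F}=\frac{6+6b-2b^3}{3+6b+5b^2+2b^3},
$$

which lies between 0 and 2 on the insulating side, $b\le b_M$.

We turn now to moments of spin $S$, well above their Kondo temperature. We take them to be spread uniformly, so that their mean polarization only adds to the electronic Zeeman splitting. Let $h=g_S\mu_BH/k_BT>0$, with $g_S$ their $g$ factor. Let $K=S(S+1)$, let $M$ be the thermal mean of $S_z$, and let $r=\tau_\phi/\tau_s\in(0,1]$ be their share of the zero-field dephasing rate. We label an electron channel, that is, a spin direction $\pm$ and an energy $\epsilon$ measured from the Fermi level, by $a$. The golden-rule dephasing rate is [13]

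$$
\Gamma_a=\frac{t_a}{\tau_\phi},\qquad t_a=1-\frac{rM}{K}\,(M+\vartheta_a),\qquad
\vartheta_a=\tanh\left(\frac h2\pm\frac{\epsilon}{2k_BT}\right).
\tag{9}
$$

Unlike the rate used in Ref. [1], this one excludes the frozen part of the moments, which does not break phase.

An overbar will denote the average over spin and over $\epsilon$, weighted by the negative derivative of the Fermi function. With this weight, $y=\tanh(\pm\epsilon/2k_BT)$ is uniform on $(-1,1)$. Writing $c=\tanh(h/2)$, we have $\vartheta=(y+c)/(1+cy)$, and integration gives

$$
\overline\vartheta=\frac{\sinh h-h}{\cosh h-1}=\sum_{n\ge1}\frac{2c^{2n-1}}{4n^2-1},\qquad
\overline{\vartheta^2}=\frac{2\overline\vartheta}{c}-1 .
\tag{10}
$$

Suppose first that the field acts only through the rates, as in Ref. [1], so that each probe returns an electron to its own channel. The channels then conduct in parallel. For thermal and Zeeman energies small compared with the Fermi energy, Eq. (1) yields

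$$
\frac{\sigma(H)}{\sigma(0)}=\frac{\overline{F(bt)}}{F(b)}
\tag{11}
$$

for all $b$, $h$, $S$ and $r$.

This magneto-resistance is positive at every field whenever $b\le b_M$. To show this, note that detailed balance for a moment gives $M=c\,S_\perp^2$, where $S_\perp^2\le K$ is the thermal mean of $S_x^2+S_y^2$. Hence $\alpha\equiv rM/K\le c$. Also $0<t\le1-\alpha\vartheta$, and $\overline\vartheta\ge2c/3$ by Eq. (10). It follows that

$$
\overline{t^2}\le1-\tfrac43\alpha c+\alpha^2<1 .
$$

Next, let $q_0,\dots,q_3$ be the fractions that the four terms contribute to the sum $3+6b+5b^2+2b^3$, and put $\nu=\sum_nnq_n=2-\kappa$. The inequality of arithmetic and geometric means gives

$$
\frac{F(bt)}{F(b)}=\frac{t^2}{\sum_nq_nt^n}\le t^\kappa ,
\tag{12}
$$

with equality only at $t=1$. For $0\le\kappa\le2$, Jensen's inequality then gives $\sigma(H)/\sigma(0)<(\overline{t^2})^{\kappa/2}\le1$. For $b\to\infty$, on the other hand, the ratio tends to $\overline{1/t}>1$. The sign thus reverses on the metallic side of the maximum.

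In weak fields, $\overline{t-1}\simeq-r(K+1)h^2/9$ and $\overline{(t-1)^2}\simeq r^2h^2/27$. With $Q=b^2F''/2F$, Eq. (11) becomes

$$
\frac{\sigma(H)-\sigma(0)}{\sigma(0)}=-\frac{r}{27}\,\big[\,3(K+1)\kappa-rQ\,\big]\,h^2+O(h^4).
\tag{13}
$$

Expanding the ratio in Eq. (12) about $t=1$ shows that $3\kappa-Q=5-\nu^2-q_1-q_2\le5$. Since $\kappa\le2$, the bracket in Eq. (13) never exceeds $6(K+1)-r$, and it approaches this value as $b\to0$. The $(H/T)^2$ law of Ref. [1] therefore survives, but its coefficient saturates instead of growing as $(\tau_s/\tau_{\rm el})^{1/2}$.

In the localized limit $b\to0$, the result at all fields is

$$
\frac{\sigma(H)}{\sigma(0)}=\overline{t^2}
=\big[1-\alpha(M+\overline\vartheta)\big]^2+\alpha^2\big(\overline{\vartheta^2}-\overline\vartheta^{\,2}\big).
\tag{14}
$$

For spin-$\frac12$ moments that supply all of the dephasing, this contains no adjustable parameter:

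$$
\frac{\sigma(H)}{\sigma(0)}=\frac{4}{9\cosh^2(h/2)}+\frac{1+2h\coth(h/2)}{9\cosh^4(h/2)} .
\tag{15}
$$

It behaves as $1-19h^2/54$ in weak fields and as $(16/9)e^{-h}$ in strong fields.

We now show that Eq. (14) requires neither weak disorder nor independent channels. Let $V$ be any stationary ergodic potential with a positive Lyapunov exponent at $E_F$ and with finite $\langle\rho\rangle$. We let $\Gamma\to0$, keeping fixed $r$ and the ratios of the thermal and Zeeman energies to $\Gamma$. All these energies are then small compared with the level spacing in a localization length. The length $L$ is sent to infinity first.

The probes may now redistribute electrons among channels. Let $n_a(x)=\int g_a(x,y)\,dy$. Electrons absorbed at $x$ in channel $a$ carry the mean voltage $\hat u_a(x)=n_a^{-1}\int g_a(x,y)u_a(y)\,dy$. We replace Eq. (2) by

$$
u(x)=P(x)\,\hat u(x),\qquad0<x<L,
\tag{16}
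$$

where $P(x)$ is a stochastic kernel acting on the channel index. We require detailed balance, which means that $P$ is self-adjoint for the product $(u,v)=\overline{\int_0^Ln_au_av_a\,dx}$. We also require its spectrum to lie in $[-\lambda,1]$ for a fixed $0\le\lambda<1$. Ordinary voltage probes have $\lambda=0$, and isotropic exchange scattering at zero field has $\lambda=1/3$.

The first step is to bound the effect of this mixing. Let $\mathcal D(u,v)$ be the channel average of the bilinear form associated with Eq. (3). If $v$ vanishes in the contacts, then $\mathcal D(v,u)=(v,u-\hat u)$. Let $u^0$ be the solution for independent channels, with current $J_0=\mathcal D(u^0,u^0)$. Let $\varphi$ be any channel-independent voltage with the same contact values, and put $\chi=u-u^0$ and $\delta=\varphi-u^0$.

Since $u-\hat u=(P-1)\hat u$ is orthogonal to channel-independent functions, the current is $J=\mathcal D(\varphi,u)=J_0+\mathcal D(\delta,\chi)$. For the same reason,

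$$
\mathcal D(\chi-\delta,\chi)=(\hat u,P(P-1)\hat u)\le\frac{\lambda}{1+\lambda}\,\|(P-1)\hat u\|^2
=\frac{\lambda}{1+\lambda}\,\|\chi-\hat\chi\|^2\le\frac{2\lambda}{1+\lambda}\,\mathcal D(\chi,\chi).
$$

The first inequality uses the spectrum of $P$, and the second is the Cauchy–Schwarz inequality. Thus $\mathcal D(\delta,\chi)\ge\frac{1-\lambda}{1+\lambda}\mathcal D(\chi,\chi)$. We combine this with $\mathcal D(\delta,\chi)^2\le\mathcal D(\delta,\delta)\mathcal D(\chi,\chi)$ and $\mathcal D(\delta,\delta)=\mathcal D(\varphi,\varphi)-J_0$ to obtain

$$
J_0\le J\le J_0+\frac{1+\lambda}{1-\lambda}\,\big[\mathcal D(\varphi,\varphi)-J_0\big].
\tag{17}
$$

The second step is to compare different complex energies. Equation (3) can be written $D_z(u)=\frac12\Gamma^2\|[G_z,u]\|^2$, with the Hilbert–Schmidt norm. The resolvent identity gives

$$
[G_{z'},u]=U\,[G_z,u]\,U,\qquad U=\frac{z-\mathcal H}{z'-\mathcal H}.
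$$

Let ${\rm Im}\,z'=t\Gamma/2$. In the spectral representation of $\mathcal H$, each squared matrix element is multiplied by $|U(E_1)U(E_2)|^2\le\frac12(|U(E_1)|^4+|U(E_2)|^4)$. Hence

$$
D_{z'}(u)\le t^2D_z(u)\int|U(E')|^4\,d\pi(E').
\tag{18}
$$

Here $\pi$ is the mean of the two marginals of the normalized squared matrix elements of $[G_z,u]$. It is a probability measure independent of $z'$.

Put $w(E')=\Gamma^2/4|z-E'|^2\le1$. When $z$ and $z'$ have the same real part, $|U|^{-2}=1+(t^2-1)w$. Using the minimizer at $z$ as a trial function at $z'$, we find $J(t\Gamma)\le\max(t^2,t^{-2})\,J(\Gamma)$, that is,

$$
\left|\frac{d\ln J}{d\ln\Gamma}\right|\le2 .
\tag{19}
$$

This bound holds in every sample and makes no use of one-dimensionality. It excludes the exponential law of Ref. [1] as the asymptotic behavior of any conductor with uniform dephasing probes.

By Eq. (19), the quantity $\Phi(z)=1/(\Gamma^2\langle\rho\rangle)$ cannot decrease as $\Gamma$ decreases. At $E_F$ it therefore tends to a limit $\Phi_0>0$. This limit is finite. A positive Lyapunov exponent provides two independent real solutions at $E_F$, decaying exponentially at $+\infty$ and $-\infty$ respectively. Each is an eigenfunction on its half-line for a suitable boundary condition. By the spectral theorem, the suitably normalized $\psi_\pm$ converge to them in the half-line $L^2$ norms. Thus $\Gamma^2\rho(x)$ has a positive limit, and Fatou's lemma gives $\Phi_0<\infty$. The quadratic law $1/\langle\rho\rangle\sim\Phi_0\Gamma^2$ therefore holds for all these potentials.

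The last step is to evaluate both sides of Eq. (17). We choose $\varphi$ to be the minimizer at $z=E_F+i\Gamma/2$. For $z'=E_F+i\Gamma$ we have $|U|^4=(1+3w)^{-2}\le1-15w/16$, so Eq. (18) implies

$$
\limsup_{L\to\infty}\int w\,d\pi\le\frac{16}{15}\left[1-\frac{\Phi(E_F+i\Gamma)}{\Phi(E_F+i\Gamma/2)}\right]\longrightarrow0 .
\tag{20}
$$

Channel $a$ has the complex energy $z_a=E_a+it_a\Gamma/2$, where $E_a$ is its orbital energy. The ratio $\zeta_a=2|z_a-z|/\Gamma$ stays fixed in our limit. The two identities

$$
U=1+\frac{z-z_a}{z_a-E'}=1+U\,\frac{z-z_a}{z-E'}
$$

give in turn $|U|\le1+\zeta_a/t_a$ and $|U|\le1+\zeta_a(1+\zeta_a/t_a)\sqrt w$. At fixed $h$ the $t_a$ are bounded above and away from zero, and all thermal moments of $\zeta_a$ are finite. Equations (18) and (20) therefore give

$$
\limsup_{L\to\infty}L\,\mathcal D(\varphi,\varphi)\le\Gamma^2\big[\Phi_0\,\overline{t^2}+o(1)\big].
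$$

For the opposite bound, take any $\Lambda\ge t_a$. Monotonicity, followed by Eq. (18) at equal imaginary parts, gives

$$
\Phi(z_a)\ge\Phi(E_a+i\Lambda\Gamma/2)\ge(1+\zeta_a/\Lambda)^{-4}\,\Phi(E_F+i\Lambda\Gamma/2).
$$

Letting $\Gamma\to0$ and then $\Lambda\to\infty$, and averaging over channels, we obtain

$$
\liminf_{L\to\infty}LJ_0\ge\Gamma^2\big[\Phi_0\,\overline{t^2}-o(1)\big].
$$

The two sides of Eq. (17) thus agree to leading order, and the conductivity is $\Gamma^2[\Phi_0\overline{t^2}+o(1)]$. The same argument applies at $H=0$, where $t_a=1$. The disorder enters only through $\Phi_0$, which cancels from the ratio. This proves Eq. (14) in the stated generality.

We compare briefly with the data on $TTT_2I_{3-\delta}$ quoted in Ref. [1]. With $1/\tau_\phi\propto T^2$ and the maximum at 100 K, Eq. (1) gives $\sigma_{\max}/\sigma(300\,{\rm K})\simeq3.4$. The measured ratio is 2–3, and the estimate of Ref. [1] is about 4. This comparison is only indicative, since phonon collisions at these temperatures are not elastic.

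For $S=\frac12$ and $g_S=2$, the largest weak-field magneto-resistance allowed by Eq. (13) is $0.033\,r(21-2r)(H/T)^2$, with $H$ in tesla and $T$ in kelvin. The measured coefficient of 0.1–0.2 then requires $r$ to be at least 0.14–0.29. If the moments supplied all of the dephasing deep in the insulator, the effect would be three to six times larger than observed. The mechanism is therefore strong enough to explain the data, but we do not claim a fit without an independent value of $r$.

In summary, the dephasing-probe model of a disordered chain is solved sample by sample by Eqs. (4) and (5), and its weak-disorder conductivity is Eq. (1). Spin polarization gives a positive magneto-resistance throughout the insulating side when it acts through the dephasing rates. In the localized limit the result is Eq. (14), whatever the potential and the local mixing of spin and energy. These statements are exact for a prescribed uniform rate. They do not include Kondo screening, or the feedback of the discrete local spectrum on the rate that leads to variable-range hopping. Where spin-$\frac12$ moments dominate the dephasing, Eq. (15) provides a parameter-free test of the model.
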